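# Coherent state representations, induced representations, and second moments: recovering an irrep from means and variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical realizations defined by coherent states record only mean values, and do not determine the irreducible unitary representation from which they come. It is shown that means and variances determine (i) every irrep of a connected reductive group whose semisimple part has finite centre; (ii) every irrep of an exponential solvable group; and (iii) every irrep of a connected real algebraic group, up to a number of possibilities bounded by the number of components of a little group. The bound is one for the Euclidean, Poincaré and Jacobi groups. No polarization is needed, and order two is optimal. The general separation theorems known previously use moments of all orders. For an arbitrary connected Lie group, matrix-valued second moments are shown to characterize weak containment.

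## 1. Introduction

Coherent states connect the quantum and classical descriptions of a model in two directions. Expectation values lead from a unitary representation of a Lie group to a family of coadjoint orbits, and quantization is an attempt to return. Bartlett, Rowe and Repka [1] expressed the whole journey in the language of coherent states [2]. They obtained classical realizations from expectation values, prequantization by induction, and irreducible representations (irreps) from a polarization. Their last step requires a quantizable orbit with a suitable polarization. Moreover, inequivalent irreps can have exactly the same classical realizations.

The purpose of this paper is to find how much must be added to the classical data in order to regain the irrep. For large classes of groups it is enough to add the variances. In fact, it is enough to know the ground-state energies of the Hamiltonians that are quadratic in the generators. The result applies to all irreps, including complementary series and singular representations. For a semisimple group the coherent state overlap function is recovered by an explicit formula.

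The question has been studied under the name of moment separation. For a nilpotent or solvable group, the closure of the set of mean values is the closed convex hull of a coadjoint orbit, by theorems of Wildberger [3] and of Arnal and Ludwig [4]. This set separates highest weight irreps [5], but it already fails to separate the irreps of nilpotent groups [3, 6]. The expectation values of the whole enveloping algebra do separate irreps. This was proved for exponential groups in [7], and for all connected Lie groups by Abdelmoula, Arnal, Ludwig and Selmi [8] (see also [9]). The closest work at order two is that of Arnal, Selmi and Zergane [10] (see also [11]). They enlarge the group by quadratic functions and separate the *generic* irreps of certain groups, including exponential groups with a large abelian ideal, solvable groups of low dimension and $SL(2,\mathbb R)$. For the groups treated here, we replace the whole enveloping algebra by its elements of degree two, with no genericity assumption.

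The main new device is a non-Hermitian quadratic Hamiltonian whose left and right null vectors are two different coherent states. The other tools are borrowed. They are the characterization of highest weight states by minimal variance [12], analytic perturbation theory [13], Vogan's theorem on lowest $K$-types [14], the little group method of Mackey and Duflo [15, 16], and semiclassical localization [17].

## 2. Second moments of an algebraic model

### 2.1. Observables and ground-state energies

Let $T$ be a unitary representation of a Lie group $G$ on a separable Hilbert space $\mathbb H$, and let $\{A_j\}$ be a basis of the Lie algebra $\mathfrak g$. A *state* is a smooth unit vector. The observable $\hat A$ is defined by $T(\exp tA)=e^{-it\hat A}$. We identify it with the element $iA$ of the enveloping algebra, so that an expression in the observables can be evaluated in any representation.

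A state defines a density and a variance,
$$\rho(A)=\langle\psi|\hat A|\psi\rangle,\qquad \mathrm{Var}(A)=\langle\psi|\hat A^2|\psi\rangle-\rho(A)^2 ,\qquad A\in\mathfrak g .$$
The coadjoint orbit of $\rho$ is the classical realization of [1].

A *linear observable* is a complex combination of $1$ and the $\hat A_j$. Let $\mathcal Q$ be the finite-dimensional space spanned by products of two linear observables. Its Hermitian elements are the Hamiltonians
$$u=\sum c^{jk}\hat A_j\hat A_k+\sum b^j\hat A_j+a ,$$
with real coefficients and $c$ symmetric. The ground-state energy $E_T(u)$ is the infimum of $\langle\psi|u|\psi\rangle$ over all states. It need not be attained.

We call $u$ *elliptic* if $c$ is positive definite. Up to a constant it is then $\sum_k(\hat B_k-b_k)^2$ for some basis $\{B_k\}$, and
$$E_T\Big(\sum_k(\hat B_k-b_k)^2\Big)=\inf_\psi\sum_k\Big[(\rho(B_k)-b_k)^2+\mathrm{Var}(B_k)\Big]. \tag{1}$$
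We write $T\approx T'$ if $E_T(u)=E_{T'}(u)$ for every elliptic $u$. By (1), this holds whenever $T$ and $T'$ give the same set of pairs $(\rho,\mathrm{Var})$.

A dense $G$-invariant subspace of smooth vectors is dense in the Fréchet space of all smooth vectors [18]. The infimum may therefore be taken over any such subspace. In particular, the energies of the restriction of $T$ to a subgroup are given by $E_T$.

**Observation 1.** *Suppose that $T\approx T'$.*

*(a) $E_T(u)=E_{T'}(u)$ whenever $c$ is positive semidefinite.*

*(b) An observable that is a scalar in $T$ is the same scalar in $T'$. If the observables of a subalgebra $\mathfrak a$ commute in $T$, then they commute in $T'$ and have the same joint spectrum.*

*(c) If $G$ is connected and $T,T'$ are irreducible, they have the same central character.*

**Proof.** Part (a) follows from $E_T(u)=\inf_{\kappa>0}E_T(u+\kappa\sum\hat A_j^2)$.

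The spectrum of $\hat A$ is the zero set of $b\mapsto E_T((\hat A-b)^2)$. This proves the statement about scalars. Applied to $[\mathfrak a,\mathfrak a]$, it also proves commutativity. If $\{D_i\}$ is a basis of $\mathfrak a$, the joint spectrum is the zero set of $\xi\mapsto E_T(\sum(\hat D_i-\xi(D_i))^2)$. (This is a form of the strict convexity lemma of [10].)

A central element of a connected Lie group has the form $\exp A$ [19, chapter XVI]. It acts as $e^{-ib}$ for any $b$ in the spectrum of $\hat A$, which proves (c). *QED*

### 2.2. Little groups

A connected Lie group $G$ is *exponential* if its exponential map is a diffeomorphism. We say it is *of algebraic type* if $\mathrm{Ad}(G)$ is the identity component of a real algebraic group and the Levi subgroups of $G$ have finite centre. The second class contains the connected nilpotent groups, the identity components of real linear algebraic groups and their finite covers, and the connected reductive groups whose semisimple part has finite centre.

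Let $\tau$ be an irrep of a possibly disconnected group $H$. Let $\mathfrak s\subset\mathfrak h$ be the ideal of those $A$ for which $\hat A$ is a scalar, and denote that scalar by $\xi_0(A)$. We recall two standard *reductions* of $(H,\tau)$ to a pair $(H_1,\tau_1)$ [15, 16].

*Abelian reduction.* Let $\mathfrak a\not\subset\mathfrak s$ be an $\mathrm{Ad}(H)$-invariant ideal whose observables commute, and suppose that the $H$-orbits in $\mathfrak a^*$ are locally closed. The spectral measure of $\mathfrak a$ is then carried by a single orbit $H\cdot\xi$. If $H_1$ is the stabilizer of $\xi$, then $\tau$ is induced from an irrep $\tau_1$ of $H_1$ in which $\hat D=\xi(D)$ for $D\in\mathfrak a$.

*Heisenberg reduction.* Let $\mathfrak a\supsetneq\mathfrak s$ be an invariant ideal such that $[\mathfrak a,\mathfrak a]\subset\mathfrak s$ and $\xi_0([\cdot,\cdot])$ is nondegenerate on $\mathfrak a/\mathfrak s$. Extend $\xi_0$ to $\xi\in\mathfrak a^*$. By the Stone–von Neumann theorem the Hilbert space is $L^2(\mathbb R^d)\otimes\mathbb H_1$, and the observables of $\ker\xi$ span the canonical operators $q_j,p_j$ of the first factor. The stabilizer $H_\xi$ acts symplectically on $\mathfrak a/\mathfrak s$, and $H=H_\xi\exp\mathfrak a$. Let $H_1$ be the metaplectic double cover of $H_\xi$. On $H_1$ one has $\tau=W\otimes\tau_1$, where $W$ is the metaplectic representation and $\tau_1$ is an irrep.

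In both cases $\tau$ is determined by $\mathfrak a$, $\xi$ and $\tau_1$. We call $(H,\tau)$ *terminal* if $\mathfrak h/\mathfrak s$ is semisimple or zero.

Every group $H$ obtained from $G$ by successive reductions has a homomorphism $\pi:H\to G$ with finite kernel. Let $\mathcal Z$ be the preimage of the centre of $G$. It is central in $H$, because a central element acts trivially on $\mathfrak a$ and its two metaplectic lifts are again central. These lifts act as $\pm1$ in $W$. Hence the scalars by which $\mathcal Z$ acts at each stage are fixed by the central character of the original irrep.

**Observation 2.** *Let $G$ be exponential or of algebraic type, and let $T$ be an irrep. At every stage all orbits in $\mathfrak a^*$ are locally closed, and finitely many reductions lead to a terminal pair $(R,\sigma)$. If $R_0$ is the identity component of $R$, the index*
$$m=[R:R_0\mathcal Z]$$
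*is finite. It equals one if $G$ is exponential.*

**Proof.** Let $G$ be of algebraic type. Fixing $\xi$ is an algebraic condition. By induction, $H/\mathcal Z=\mathrm{Ad}(\pi(H))$ is therefore an open subgroup of a real algebraic group. It has finitely many components, and its orbits in $\mathfrak a^*$ are locally closed.

If $\pi(H)$ is exponential, $\mathfrak a^*$ is a module of exponential type, so its orbits are locally closed and its stabilizers are connected [20, chapter I]. For exponential $G$ it follows that every $\pi(H)$ is connected and exponential, and hence that $H=H_0\mathcal Z$.

If a pair is not terminal, the radical of $\mathfrak h/\mathfrak s$ contains a minimal nonzero $\mathrm{Ad}(H)$-invariant abelian ideal $\mathfrak a/\mathfrak s$. By minimality, $\xi_0([\cdot,\cdot])$ is either zero or nondegenerate on it. One of the two reductions therefore applies. It lowers $\dim H$, unless the orbit is finite, in which case it lowers $[H:H_0\mathcal Z]$. *QED*

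### 2.3. The separation theorem

**Theorem 1.** *Let $G$ be exponential or of algebraic type. Let $T$ be an irrep, with a chain of reductions ending at $(R,\sigma)$, and put $m=[R:R_0\mathcal Z]$. Every irrep $T'\approx T$ admits the same chain. It ends at an irrep $\sigma'$ of $R$ that has the same irreducible constituents as $\sigma$ on $R_0\mathcal Z$.*

*Consequently at most $m$ inequivalent irreps satisfy $T'\approx T$. In particular, $T'\approx T$ implies $T'\cong T$ for all irreps of an exponential group, and for all irreps of a connected reductive group whose semisimple part has finite centre.*

The proof occupies sections 3.1–3.3, with one limit calculation deferred to the appendix.

## 3. Reconstruction of coherent state representations

### 3.1. Coherent state overlaps

Put $\|\psi\|_1^2=\|\psi\|^2+\sum\|\hat A_j\psi\|^2$. Call a state $\varphi$ *rigid* for linear observables $Z_1,\dots,Z_r$ if, for some $c>0$,
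$$Z_j\varphi=0,\qquad \sum_j\|Z_j\psi\|^2\ge c\|\psi\|_1^2\quad\text{for all smooth }\psi\perp\varphi . \tag{2}$$
The $Z_j$ need not define a polarization, and the same $Z_j$ may serve for a continuum of inequivalent irreps. Define
$$h=\sum_jZ_j^\dagger Z_j,\qquad h_g=\sum_j\big(\mathrm{Ad}(g^{-1})Z_j\big)^\dagger Z_j . \tag{3}$$
The element $h_g\in\mathcal Q$ is in general not Hermitian.

**Theorem 2.** *Let $G$ be any connected Lie group and let $\varphi$ be a rigid state of $T$. On a ball about $h$ in $\mathcal Q$ there is a holomorphic function $\varepsilon$ that equals $E_T$ at Hermitian elements. The overlap $\Phi(g)=\langle\varphi|T(g)|\varphi\rangle$ is real analytic on $G$, and for small $A\in\mathfrak g$,*
$$\Phi(\exp A)=\exp\Big(-i\int_0^1\frac{\partial}{\partial s}\,\varepsilon\big(h_{\exp tA}+s\hat A\big)\Big|_{s=0}\,dt\Big). \tag{4}$$

**Proof.** Let $\mathbb H^1\subset\mathbb H$ be the completion of the smooth vectors in $\|\cdot\|_1$. Each $u\in\mathcal Q$ defines a bounded sesquilinear form on $\mathbb H^1$ that depends linearly on $u$. By (2), $\langle\psi|h+1|\psi\rangle$ is equivalent to $\|\psi\|_1^2$. The self-adjoint operator defined by $h$ has the simple eigenvalue $0$ and no other spectrum below $c$.

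For $u$ near $h$ we thus have a holomorphic family of closed sectorial forms. By analytic perturbation theory [13, chapter VII], the associated operator has exactly one spectral point in the disc $|z|\le c/2$. It is a simple eigenvalue $\varepsilon(u)$, and both it and an eigenvector in $\mathbb H^1$ depend holomorphically on $u$. A Hermitian $u$ close to $h$ is bounded below by $-c/2$, so for such $u$ we have $\varepsilon(u)=E_T(u)$.

Now let $g$ be near the identity. The state $\varphi$ is annihilated by each $Z_j$, and $T(g^{-1})\varphi$ is annihilated by each $\mathrm{Ad}(g^{-1})Z_j$. Hence
$$h_g|\varphi\rangle=0,\qquad \langle\varphi|T(g)\,h_g=0,\qquad \varepsilon(h_g)=0 .$$
Let $\varphi_s$ be the eigenvector of $h_g+s\hat A$, with $\varphi_0=\varphi$. Pairing its eigenvalue equation with $\langle\varphi|T(g)$ gives
$$s\,\langle\varphi|T(g)\hat A|\varphi_s\rangle=\varepsilon(h_g+s\hat A)\,\langle\varphi|T(g)|\varphi_s\rangle .$$
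Since $\Phi(g)\neq0$, it follows that
$$\frac{\partial}{\partial s}\,\varepsilon(h_g+s\hat A)\Big|_{s=0}=\frac{\langle\varphi|T(g)\hat A|\varphi\rangle}{\Phi(g)}=i\,\frac{d}{dt}\log\Phi(g\exp tA)\Big|_{t=0}.$$
Integration along $\exp tA$ gives (4).

The right side of (4) is analytic in $A$. A vector whose diagonal matrix element is analytic near the identity is an analytic vector [21]. Thus $\Phi$ is analytic on all of $G$. *QED*

The function $\varepsilon$ is determined by its values on any nonempty open set of Hermitian elements of the ball. The elliptic elements of the ball form such a set, since it contains $h+\kappa\sum\hat A_j^2$ for small $\kappa>0$. By (4) and analyticity, $\varepsilon$ determines $\Phi$.

If $T$ is irreducible, $\Phi$ in turn determines $T$. The coherent state wave function of $T(g)\varphi$ is $\psi_g(x)=\Phi(xg)$. These functions span a dense subspace of the coherent state representation, and
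$$(\psi_g,\psi_{g'})=\Phi(g^{-1}g'),\qquad [\Gamma(g)\psi](x)=\psi(xg).$$
Thus *two irreps that have rigid states for the same $Z_j$, and the same function $\varepsilon$, are equivalent.*

### 3.2. Representations of semisimple groups

Because little groups may be disconnected, we need a statement about finite sums of irreps.

**Claim 1.** *Let $S$ be a connected semisimple Lie group with finite centre. If $T$ and $T'$ are finite direct sums of irreps of $S$ and $T\approx T'$, then they have a common irreducible constituent.*

**Proof.** Let $K$ be a maximal compact subgroup, with Cartan decomposition $\mathfrak k\oplus\mathfrak p$. Let $\{K_i\}$, $\{P_a\}$ and $\{H_j\}$ be bases of $\mathfrak k$, of $\mathfrak p$ and of a Cartan subalgebra of $\mathfrak k$, orthonormal for the metric defined by the Killing form. Let $\delta$ be half the sum of the positive roots of $\mathfrak k$. Normalize the raising operators $\hat E_\alpha$ of $\mathfrak k$ so that its Casimir operator is
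$$\sum_i\hat K_i^2=\sum_j(\hat H_j^2+2\delta_j\hat H_j)+\sum_{\alpha>0}\hat E_\alpha^\dagger\hat E_\alpha .$$

For a dominant weight $\mu$, take the linear observables in (3) to be the $\hat H_j-\mu_j$ and the $\hat E_\alpha$, and call the resulting Hamiltonian $h^\mu$. On a vector of weight $\nu$ in a $K$-type of highest weight $\lambda$, it has the eigenvalue
$$|\nu-\mu|^2+|\lambda+\delta|^2-|\nu+\delta|^2=|\lambda-\mu|^2+2(\lambda-\nu)\cdot(\mu+\delta). \tag{5}$$
The last term is positive unless $\nu=\lambda$. So (5) vanishes only when $\lambda=\nu=\mu$, and is otherwise at least a fixed positive multiple of $1+|\lambda|^2$.

In an irrep of $S$, the Casimir operator $\sum\hat P_a^2-\sum\hat K_i^2$ is a scalar. Hence $\|\psi\|_1^2\le C\langle\psi|1+\sum\hat K_i^2|\psi\rangle$. Two conclusions follow for an irrep.

(i) If $\mu$ does not occur, then $\langle\psi|h^\mu|\psi\rangle\ge c\|\psi\|_1^2$ for some $c>0$. The ground-state energy is then at least $c/2$ near $h^\mu$.

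(ii) If $\mu$ occurs exactly once, its highest weight state is rigid.

In particular, $E_T(h^\mu)=0$ precisely when $\mu$ occurs in $T$. By Observation 1(a), $T$ and $T'$ contain the same set of $K$-types. Choose $\mu$ in this set with $|\mu+2\delta|$ minimal.

Vogan's theorem [14] states that, in an irreducible Harish-Chandra module of $S$, every $K$-type that minimizes $|\mu+2\delta|$ has multiplicity one. Each constituent of $T$ or $T'$ therefore falls under (i) or (ii).

The energy of a direct sum is the minimum of the energies of its constituents. On a sufficiently small ball about $h^\mu$, those of kind (i) do not contribute to the minimum. Thus
$$\min_a\varepsilon_a(u)=\min_b\varepsilon'_b(u)$$
for the elliptic $u$ in this ball, where $a$ and $b$ label the constituents of kind (ii) of $T$ and $T'$. The finitely many closed sets $\{\varepsilon_a=\varepsilon'_b\}$ cover a nonempty open set of Hermitian elements, so one of them has an interior point. For that pair, $\varepsilon_a=\varepsilon'_b$ on the whole ball. By section 3.1, the two constituents are equivalent. *QED*

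### 3.3. Induced representations

The energies of a little group representation can be extracted by confining the other degrees of freedom to the ground state of a stiff oscillator. The following statement is proved in the appendix.

**Claim 2.** *Let $(H_1,\tau_1)$ and $(H_1,\tau_1')$ be obtained from $(H,\tau)$ and $(H,\tau')$ by reductions with the same $\mathfrak a$ and $\xi$. If $\tau\approx\tau'$, then $\tau_1\approx\tau_1'$.*

**Proof of Theorem 1.** Suppose that $\tau\approx\tau'$ at some stage of the chain. By Observation 1, they have the same $\mathfrak s$ and $\xi_0$. A Heisenberg reduction of $\tau$ therefore applies to $\tau'$ as well.

For an abelian reduction, $\mathfrak a$ commutes in $\tau'$ and has the same joint spectrum as in $\tau$. The two orbits thus have the same closure. Each is open in that closure, so they coincide, and the same $\xi$ may be used.

By Claim 2 and induction, $T'$ follows the chain of $T$ to a terminal pair $(R,\sigma')$ with $\sigma'\approx\sigma$. The ideal $\mathfrak s$ acts by the same scalars in $\sigma$ and $\sigma'$. By Observation 1(c), so does $\mathcal Z$.

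Choose a semisimple subalgebra complementary to $\mathfrak s$ in the Lie algebra of $R$, and let $S$ be its analytic subgroup. The group $\pi(S)$ lies in a Levi subgroup of $G$, so $S$ has finite centre. The group $R_0\mathcal Z$ is generated by $S$ together with elements that act by the same scalars in $\sigma$ and $\sigma'$.

Since $R_0\mathcal Z$ is normal and of finite index, Clifford's theorem shows that each of $\sigma,\sigma'$ restricts to a finite sum of irreps forming a single $R$-conjugacy class. These irreps remain irreducible on $S$. Observation 1(a) gives $\sigma|_S\approx\sigma'|_S$, so by Claim 1 there is a common constituent. (This is trivial if $S$ is trivial.) The two conjugacy classes are therefore equal.

Fix one constituent $\sigma_0$ of $\sigma$ on $R_0\mathcal Z$. By Frobenius reciprocity, every possible $\sigma'$ occurs in the representation of $R$ induced from $\sigma_0$. That representation restricts to a sum of $m$ irreps of $R_0\mathcal Z$, so it has at most $m$ constituents. As $\sigma'$ determines $T'$, the bound follows.

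For exponential $G$, Observation 2 gives $m=1$. For reductive $G$, the pair $(G,T)$ is already terminal and again $m=1$. *QED*

### 3.4. Matrix-valued moments

Vector coherent states are built on several fiducial states at once, and their moments are matrices. With such data no restriction on the group is needed.

For a Hermitian $n\times n$ matrix $U=(u_{ab})$ with entries in $\mathcal Q$, let $E_T(U)$ be the infimum of $\sum\langle\psi_a|u_{ab}|\psi_b\rangle$ over smooth vectors with $\sum\|\psi_a\|^2=1$. Recall that $T$ is *weakly contained* in $T'$ if its diagonal matrix elements are limits, uniformly on compact sets, of those of finite multiples of $T'$. An equivalent condition is $\ker T'\subset\ker T$ in $C^*(G)$. The next result is an unbounded analogue of Arveson's rigidity theorem for an operator and its square [22].

**Theorem 3.** *Let $T$ and $T'$ be unitary representations of any connected Lie group. Then $T$ is weakly contained in $T'$ if and only if $E_T(U)\ge E_{T'}(U)$ for all $n$ and $U$.*

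**Proof.** Assume weak containment, and suppose that $U-e\ge0$ in $T'$ for a real number $e$. For $f\in C_c^\infty(G)$, the operator $T(f)^\dagger(U-e)T(f)$ represents a matrix over $C_c^\infty(G)$ that does not depend on $T$. This matrix is positive in $T'$, and hence in $T$. Letting $f$ tend to the delta function gives $E_T(U)\ge e$.

Conversely, assume the inequalities. By the separation theorem for convex sets, the numbers $\langle\psi_a|u|\psi_b\rangle$, $u\in\mathcal Q$, of any finite family in $T$ can be approximated arbitrarily well by those of a family $\{\chi_a\}$ in a finite multiple of $T'$.

Fix a state $\psi_0$ and an element $g\in G$. By subdividing a fixed product of exponentials, write $g=\exp B_k\cdots\exp B_1$ with $k$ large and $B_a=O(1/k)$. Put $\psi_a=e^{-i\hat B_a}\psi_{a-1}$ and $d_a=\psi_{a-1}-\psi_a$. Taylor's formula gives, uniformly in $a$,
$$\|d_a-i\hat B_a\psi_a\|=O(k^{-2}),\qquad \|\hat B_ad_a\|=O(k^{-2}).$$
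The squares of these norms are combinations of second moments. We may therefore choose the $\chi_a$ to obey the same estimates, with $d'_a=\chi_{a-1}-\chi_a$ in place of $d_a$.

The function $F(x)=(e^{ix}-1-ix)/(ix)$ satisfies $|F(x)|\le|x|/2$ and $|F(x)+1|\le1$. Hence
$$e^{i\hat B_a}\chi_a-\chi_{a-1}=F(\hat B_a)d'_a-\big(F(\hat B_a)+1\big)(d'_a-i\hat B_a\chi_a)=O(k^{-2}).$$
Summing the errors gives $\|\chi_k-T'(g)\chi_0\|=O(1/k)$. So $\langle\chi_0|T'(g)|\chi_0\rangle$ approximates $\langle\psi_0|\psi_k\rangle=\langle\psi_0|T(g)|\psi_0\rangle$.

Finitely many $g$ can be treated with a common $\chi_0$ by joining their families. The norms $\|\hat A_j\chi_0\|$ remain bounded, so the approximating functions are equicontinuous. The approximation can thus be made uniform on any compact set. *QED*

## 4. Examples

### 4.1. The Heisenberg–Weyl algebra

The oscillator vacuum is rigid for $Z=\hat a$. Completing the square gives $E_T(\hat a^\dagger\hat a+\beta^*\hat a+\beta\hat a^\dagger)=-|\beta|^2$, whose holomorphic extension is
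$$\varepsilon(\hat a^\dagger\hat a+\gamma\hat a+\beta\hat a^\dagger)=-\beta\gamma .$$
For $-i\hat A=\alpha\hat a^\dagger-\alpha^*\hat a$, one finds $h_{\exp tA}=(\hat a^\dagger+t\alpha^*)\hat a$. Formula (4) then returns the familiar overlap,
$$\Phi(\exp A)=\exp\Big(-\int_0^1t|\alpha|^2\,dt\Big)=e^{-|\alpha|^2/2}.$$

### 4.2. The semisimple $sl(3,\mathbb R)$ algebra

Consider the spherical principal series with parameters $\nu$ and $-\nu$, where $\nu_1+\nu_2+\nu_3=0$ and $\nu_1\nu_2\nu_3\ne0$. These two irreps have the same angular momentum content and the same quadratic Casimir invariant. They differ in their cubic invariant.

Quadratic Hamiltonians nevertheless distinguish them. The state of angular momentum zero is rigid for the three components of angular momentum, and (4) returns the spherical function. The same observables and the same formula serve for the spherical complementary series.

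### 4.3. Semidirect product groups

The universal cover of $E(2)$ has irreps on the circle with
$$\hat x=r\cos\phi,\qquad \hat y=r\sin\phi,\qquad \hat L=-i\,\partial_\phi+\theta ,$$
where $r>0$ and $0\le\theta<1$. The pairs $(\langle\hat x\rangle,\langle\hat y\rangle)$ fill the open disc of radius $r$, and each is attained by a state of nonconstant modulus. Multiplying such a state by $e^{if}$, with $f$ real and periodic, shifts $\langle\hat L\rangle$ by $\int|\psi|^2f'$, which is arbitrary.

The set of classical realizations is therefore independent of $\theta$, although different $\theta$ give inequivalent irreps. Here the little group is $\mathcal Z\times\mathbb R^2$, so $m=1$. Thus *order two in Theorem 1 cannot be lowered to order one.*

For the Euclidean groups in higher dimensions the little groups are connected, and $m=1$. For the Poincaré group $SL(2,\mathbb C)\ltimes\mathbb R^4$, the stabilizers of a momentum are $SL(2,\mathbb C)$, $SU(2)$, $SL(2,\mathbb R)$ and the double cover of $E(2)$. All are connected. The continuous spin irreps need a second reduction, whose extra component contains the central element $-1$. So $m=1$ for every irrep.

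For the Jacobi group, the semidirect product of $Sp(2n,\mathbb R)$ with the Heisenberg–Weyl group, a nontrivial action of the Heisenberg centre leads in one step to a connected terminal group. Otherwise the pair is terminal, or an abelian reduction leads, modulo scalars, to the Jacobi group of rank $n-1$. Again $m=1$.

The bound $m$ need not be attained. For the rigid rotor group $SO(3)\ltimes\mathbb R^5$, a triaxial quadrupole tensor has stabilizer $D_2$. There are four corresponding irreps, and $m=4$. Only one contains angular momentum zero, and it is singled out by (5). Each of the others contains angular momentum one exactly once. Since the quadrupole operators are bounded, the highest weight state of that multiplet is rigid. Theorem 2 then separates these three as well.

## 5. Concluding remarks

The route from a classical realization to an irrep in [1] depends on a quantizability condition and a polarization. The results above show that, for reductive and exponential groups and for many familiar semidirect products, the information lost in passing to mean values is all contained in the variances. For semisimple groups the wave functions and their inner product follow from (4).

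Some questions are left open. When $m>1$ we have proved only a finite bound, although we know no pair of inequivalent irreps of a group of algebraic type with the same energies. The assumption of finite centre is used only in Claim 1. For a general connected group we have proved only the matrix statement. Uniqueness up to unitary equivalence must fail for groups that are not of type I, since by Theorem 3 weakly equivalent irreps have the same energies. Finally, we have not characterized the functions $E_T$ that can occur.

## Appendix. Ground-state energies of the little group

We first treat an oscillator coupled to a representation. Let $\tau_1$ be a unitary representation of $H_1$, and write its observables as $\check B$. Let $\{B_k\}$ be a basis of $\mathfrak h_1$, let $b_k$ be real, and let $W_k$ be symmetric polynomials in the canonical operators on $L^2(\mathbb R^d)$. On Schwartz functions with values in the smooth vectors of $\tau_1$, put
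$$X_k=W_k+\check B_k-b_k,\qquad \hat n=\tfrac12(p^2+q^2-d).$$
Let $F_N\ge0$ be the infimum of $\langle\sum X_k^2+N\hat n\rangle$ over unit vectors. Let $w_k$ and $v_k$ be the mean and variance of $W_k$ in the vacuum $|0\rangle$.

**Observation 3.** *With this notation,*
$$\lim_{N\to\infty}F_N=E_{\tau_1}\Big(\sum_k(\check B_k-b_k+w_k)^2\Big)+\sum_kv_k . \tag{A.1}$$

**Proof.** Call the right side $e$, and put $u=\sum X_k^2$. Write $\psi=\psi_0+\psi_1$, where $\psi_0=|0\rangle\otimes\chi$ is the vacuum component. Then
$$a(\chi):=\langle\psi_0|u|\psi_0\rangle=\sum_k\|(\check B_k-b_k+w_k)\chi\|^2+\sum_kv_k\|\chi\|^2 .$$
Taking $\psi_1=0$ shows that $F_N\le e$.

The term $|0\rangle\otimes(\check B_k-b_k)^2\chi$ of $X_k^2\psi_0$ is orthogonal to $\psi_1$, and the other terms contain $\check B_k$ at most once. Hence
$$|\langle\psi_1|u|\psi_0\rangle|\le C\big(a(\chi)+\|\chi\|^2\big)^{1/2}\|\psi_1\| .$$
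Since $\langle\psi_1|u|\psi_1\rangle\ge0$, we obtain for $0<\kappa<1$
$$\langle\psi|u+N\hat n|\psi\rangle\ge(1-\kappa)a(\chi)-\kappa\|\chi\|^2+(N-C^2/\kappa)\|\psi_1\|^2 .$$
Thus $F_N\ge\min\{(1-\kappa)e-\kappa,\;N-C^2/\kappa\}$. Let $N\to\infty$ and then $\kappa\to0$. *QED*

**Proof of Claim 2.** We show that $E_\tau$ determines $F_N$ for every $N>0$, with operators $W_k$ that depend on neither $\tau_1$ nor the $b_k$. Since the basis and the $b_k$ are arbitrary, (A.1) then gives every elliptic energy of $\tau_1$.

For a Heisenberg reduction, let $W_k$ be the metaplectic observable of $B_k$. The operator $\hat n$ is quadratic in the observables of $\mathfrak a$, and
$$F_N=E_\tau\Big(\sum_k(\hat B_k-b_k)^2+N\hat n\Big).$$
By Observation 1(a), this number is the same for $\tau$ and $\tau'$.

For an abelian reduction, the orbit $\mathcal O=H\cdot\xi$ is locally closed and hence an embedded submanifold. Choose a basis $\{D_i\}$ of $\mathfrak a$ and give $\mathfrak a^*$ the norm $|\eta|^2=\sum\eta(D_i)^2$. Choose $Y_1,\dots,Y_d$, spanning a complement of $\mathfrak h_1$, so that the tangent vectors $Y_j\cdot\xi$ are orthonormal. In the chart $\eta(y)=\exp(\sum y^jY_j)\cdot\xi$ one has $|\eta-\xi|^2=|y|^2+O(|y|^3)$.

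The induced representation acts on half-density sections over $\mathcal O$. We use the dense invariant space of smooth compactly supported sections with values in the smooth vectors of $\tau_1$. The observable $\hat D_i$ is multiplication by $\eta(D_i)$. In the chart,
$$\hat A=-i\big(V_A\cdot\partial_y+\tfrac12\,\mathrm{div}\,V_A\big)+\check c_A(y),$$
where $V_A$ is the vector field generated by $A$ and $c_A$ is a smooth $\mathfrak h_1$-valued function. For $B\in\mathfrak h_1$ we have $V_B(0)=0$ and $c_B(0)=B$. Also $V_{Y_j}(0)$ is the $j$th unit vector. Let $W_k$ be the symmetrized form of $(V'_{B_k}(0)q)\cdot p$.

Consider the elliptic Hamiltonians
$$u_t=\sum_k(\hat B_k-b_k)^2+\frac N2\Big[t^2\sum_j\hat Y_j^2+t^{-2}\sum_i(\hat D_i-\xi(D_i))^2-d\Big].$$
It suffices to prove that
$$\lim_{t\to0}E_\tau(u_t)=F_N . \tag{A.2}$$

Rescale unitarily by $y=tq$, fix $\ell\ge1$, and put $\|f\|_*=\|f\|+\sum\|p_jf\|+\sum\|\check B_kf\|$. On functions supported in $|q|\le3\ell$, Taylor expansion of the coefficients gives
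$$t\hat Y_j=p_j+O(t),\qquad \hat B_k-b_k=X_k+O(t),\qquad t^{-2}|\eta-\xi|^2=q^2+O(t). \tag{A.3}$$
Here each remainder, applied to $f$, has norm at most $C_\ell\,t\|f\|_*$. Compactly supported functions suffice in the definition of $F_N$. Using them as trial states gives $\limsup E_\tau(u_t)\le F_N$.

For the opposite inequality we localize as in [17]. Choose states $\psi_t$ with $\langle\psi_t|u_t|\psi_t\rangle\le E_\tau(u_t)+t$. These energies are bounded, and $u_t+Nd/2$ is a sum of squares. The probability that $|\eta-\xi|\ge t\ell$ is therefore at most $C/\ell^2$, with $C$ independent of $t$ and $\ell$.

Take smooth functions $\theta_0,\theta_1$ of $|\eta-\xi|/(t\ell)$ such that $\theta_0^2+\theta_1^2=1$, with $\theta_0=1$ on $[0,1]$ and $\theta_0=0$ on $[2,\infty)$. For $X=\hat A-b$,
$$\|X\theta_0\psi\|^2+\|X\theta_1\psi\|^2=\|X\psi\|^2+\|(V_A\theta_0)\psi\|^2+\|(V_A\theta_1)\psi\|^2 .$$
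The fields $V_{D_i}$ vanish, and $|V_{B_k}|\le C|\eta-\xi|$. So for $t\ell\le1$ the functions $V_{B_k}\theta_a$ and $tV_{Y_j}\theta_a$ are bounded uniformly, and they vanish where $|\eta-\xi|<t\ell$. Using $u_t\ge-Nd/2$ on $\theta_1\psi_t$, we find that $f=\theta_0\psi_t$ satisfies
$$\langle f|u_t|f\rangle\le E_\tau(u_t)+t+C/\ell^2,\qquad \|f\|^2\ge1-C/\ell^2 . \tag{A.4}$$

Because $\mathcal O$ is embedded, $f$ is supported in the chart, in $|q|\le3\ell$, once $t$ is small. There $\|W_kf\|\le C_\ell(\|f\|+\sum\|p_jf\|)$. By (A.4), the norms $\|t\hat Y_jf\|$ and $\|\hat B_kf\|$ are bounded. Equation (A.3) then gives $\|f\|_*\le C_\ell(1+t\|f\|_*)$, so $\|f\|_*$ stays bounded as $t\to0$.

A second use of (A.3) yields $\langle f|u_t|f\rangle\ge F_N\|f\|^2-C_\ell\,t$. Together with (A.4), this gives
$$\liminf_{t\to0}E_\tau(u_t)\ge F_N(1-C/\ell^2)-C/\ell^2 .$$
Letting $\ell\to\infty$ proves (A.2), and with it the claim. *QED*
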